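\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\JI}{\mathrm{JI}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The Jacobian inequality for gradient maps: sharp exponent,
homogeneous spaces and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sei proved that the Jacobian determinant of a gradient map on the sphere is
log-concave in the cost-convex potential, and asked whether this holds on
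every manifold of non-negative cross-curvature.
We strengthen log-concavity on the sphere to power concavity with the best
exponent, and we prove power concavity on all compact symmetric spaces and
all compact normal homogeneous spaces.
We then answer the question in the negative in every dimension $n\ge2$.
For $n\geq 6$ we construct non-negatively cross-curved metrics on which
the inequality fails for every reference measure.
As an application, we obtain statistical models with concave log-likelihood
on rotation groups and on Stiefel and Grassmann manifolds.
\end{abstract}

\section{Introduction}

On a compact Riemannian manifold, an optimal transport map for the squared
distance is the gradient map of a cost-convex potential \cite{Mc}.
Sei \cite{Sei} showed that, on the round sphere, the Jacobian determinant of
this map is log-concave along convex combinations of potentials.
He observed that the result extends to products of spheres and Euclidean
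spaces, and he left two questions open.
The first is whether the stronger inequality of Cordero-Erausquin, McCann and
Schmuckenschl\"ager \cite{CMS}, which concerns the $n$-th root of the Jacobian
when one potential is zero, extends to two arbitrary potentials.
The second is whether non-negative cross-curvature alone implies
log-concavity.

We show that on $S^n$ the $N$-th root of the Jacobian is always concave if and
only if $N\ge n+\kappa(n-1)$, where $\kappa\approx1.16$ is an explicit constant.
In particular the $n$-th root need not be concave.
We prove inequalities of the same type on all compact symmetric spaces and
normal homogeneous spaces, and on their quotients (Theorem~\ref{thm:main}).
The answer to the second question is negative in every dimension $n\ge2$.
Our first counterexamples can be repaired by replacing the volume with another
measure, so it is natural to ask whether such a repair is always possible.
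We show that it is not (Theorem~\ref{thm:counter}).

Non-negative cross-curvature is a strengthening of the weak form of the
regularity condition of Ma, Trudinger and Wang \cite{MTW}.
It holds on the sphere \cite{KM,FR} and is preserved by products and
Riemannian submersions \cite{KM}.
It also holds on positively curved locally symmetric spaces \cite{DR} and on
nearly spherical surfaces \cite{DG}; see \cite{FRV} for related perturbation
results in higher dimensions.
Its equivalence with convexity of the set of potentials was proved in
\cite{FKM} and extended in \cite{LTV}.
We prove along the way that all compact symmetric spaces have non-negative
cross-curvature. We have not found this statement in the literature for
general rank, nor any treatment of Sei's two questions.

Section~\ref{sec:main} states the results, and Section~\ref{sec:appl} applies
them to directional statistics. The proofs are in Section~\ref{sec:proof}.
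Section~\ref{sec:disc} discusses what remains open.

\section{Main theorems}\label{sec:main}

Let $M$ be a connected Riemannian manifold of dimension $n\ge2$, compact unless
stated otherwise, and put $c=d^2/2$.
A function $\phi$ is \emph{$c$-convex} if $(\phi^c)^c=\phi$, where
$\phi^c(y)=\sup_x\{-c(x,y)-\phi(x)\}$.
Equivalently, every $x$ minimizes $\phi+c(\cdot,y)$ for some $y$.

Let $\bar\Omega_x=\{v\in T_xM\mid d(x,\exp_xv)=|v|\}$. Its interior $\Omega_x$ is
the injectivity domain. For $v\in\Omega_x$ put
\[
 \sigma_x(v)=\det d_v\exp_x,\qquad
 H_x(v)=\Hess_x\,c(\cdot,y)\big|_{y=\exp_xv}.
\]

\begin{defn}
A complete manifold is \emph{non-negatively cross-curved} (NNCC) if, for every
$x$, the set $\Omega_x$ is convex and the matrix-valued function $H_x$ is
concave on it.
\end{defn}

Concavity of $H_x$ is the curvature condition of \cite{KM}.
According to the recent preprint \cite{OAI}, it implies convexity of $\Omega_x$
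on compact manifolds. We do not use that result, and we check convexity in all
our examples. The following lemma is known \cite{Sei,FKM,LTV}.

\begin{lem}\label{lem:convex}
If $M$ is NNCC and $\phi_0,\phi_1$ are $c$-convex, then
$\phi_t=(1-t)\phi_0+t\phi_1$ is $c$-convex for $t\in[0,1]$.
\end{lem}

The \emph{gradient map} of $\phi$ is $G_\phi(x)=\exp_x\nabla\phi(x)$.
We call $x$ \emph{regular} for $\phi$ if $\phi$ has a Hessian at $x$ and
$\nabla\phi(x)\in\Omega_x$.
A \emph{reference measure} is a measure $\mu=e^V\vol$ with $V$ continuous.
Put $\sigma^\mu_x(v)=e^{V(\exp_xv)-V(x)}\sigma_x(v)$.
By \cite{CMS}, the Jacobian of $G_\phi$ with respect to $\mu$ at a regular
point is
\begin{equation}\label{eq:J}
 J^\mu_\phi(x)=\sigma^\mu_x(v)\det\bigl(H_x(v)+\Hess_x\phi\bigr),
 \qquad v=\nabla\phi(x),
\end{equation}
and the matrix in (\ref{eq:J}) is non-negative definite when $\phi$ is
$c$-convex.

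\begin{defn}[Jacobian inequality]
Let $M$ be NNCC and $0<N\le\infty$. We say that $(M,\mu)$ satisfies $\JI(N)$ if
$t\mapsto J^\mu_{\phi_t}(x)^{1/N}$ is concave on $[0,1]$ for all $c$-convex
$\phi_0,\phi_1$ and every $x$ regular for both.
For $N=\infty$ the power is replaced by the logarithm.
If $\mu$ is not mentioned, it is the Riemannian volume.
\end{defn}

The condition becomes weaker as $N$ increases. The main theorem of \cite{Sei}
states that $S^n$ satisfies $\JI(\infty)$. Put
\[
 \kappa=\max_{0<r\le\pi}\frac{(\sin r-r\cos r)^2}{r^2-\sin^2r}\approx1.16 .
\]

\begin{thm}[Jacobian inequality]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] Every compact symmetric space of dimension $n$ and rank $\rho$ is
NNCC and satisfies $\JI(N)$ with
\[
 N=n+\kappa(n-\rho).
\]
On the sphere $S^n$ (where $\rho=1$), and on every product of spheres of
dimensions at least two, no smaller $N$ is possible.
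\item[(b)] Let $G$ be a compact connected Lie group with a bi-invariant metric
and let $K$ be a closed subgroup. The normal homogeneous space $G/K$, of
dimension $n$, is NNCC and satisfies $\JI(N)$ with $N=n+\pi^2(n-1)/3$.
\item[(c)] Let $\tilde M$ be NNCC and satisfy $\JI(N)$. Let a compact Lie group
$K$ act on it freely by isometries, with projection
$P:\tilde M\to M=\tilde M/K$. Then $M$ is NNCC and $(M,P_*\vol)$ satisfies
$\JI(N)$.
\end{itemize}
\end{thm}

\begin{rem}
For $\phi_0\equiv0$, the inequality of \cite{CMS} on the sphere has the form
$J_t^{1/n}\ge a(1-t)J_0^{1/n}+b\,tJ_1^{1/n}$, with distortion coefficients
$a,b\ge1$. Since $\JI(n)$ fails on $S^n$, no inequality of this form holds for
arbitrary $\phi_0$.
\end{rem}

\begin{thm}[Counterexamples]\label{thm:counter}
\leavevmode
\begin{itemize}
\item[(a)] For every $n\ge2$ there is a real-analytic NNCC metric on $S^n$ that
does not satisfy $\JI(\infty)$.
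\item[(b)] For every $n\ge6$ there are smooth NNCC metrics on $\RP^n$,
arbitrarily close to the round metric in $C^3$, such that $\JI(\infty)$ fails
for every reference measure.
\end{itemize}
\end{thm}

\section{Application to directional statistics}\label{sec:appl}

Theorem~\ref{thm:main} allows us to carry the gradient model of \cite{Sei} to
other sample spaces. Let $W(M)$ be the set of $C^2$ functions $\phi$ such that
$\nabla\phi(x)\in\Omega_x$ and $H_x(\nabla\phi(x))+\Hess_x\phi\succ0$ for all $x$.

\begin{lem}\label{lem:W}
If $M$ is NNCC, then $W(M)$ is a convex open neighbourhood of $0$ in $C^2(M)$.
Every $\phi\in W(M)$ is $c$-convex, $G_\phi$ is a diffeomorphism, and
$G_\phi^{-1}(y)$ is the unique minimizer of $\phi+c(\cdot,y)$.
\end{lem}

Normalize $\mu$ to have mass one, and choose any $C^2$ functions
$\phi_{(1)},\dots,\phi_{(p)}$. Put $\phi_\theta=\sum_i\theta_i\phi_{(i)}$ and
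$\Theta=\{\theta\mid\phi_\theta\in W(M)\}$.
If $U$ has law $\mu$, then $G_{\phi_\theta}^{-1}(U)$ has density
$p(x|\theta)=J^\mu_{\phi_\theta}(x)$ with respect to $\mu$.
No normalizing constant is needed, and an exact sample costs one minimization.

\begin{cor}
On every space in Theorem~\ref{thm:main}, $p(x|\theta)^{1/N}$ is concave on the
convex set $\Theta$. In particular, the log-likelihood of any data set is
concave in $\theta$.
\end{cor}

This covers Grassmann manifolds, Stiefel manifolds with the canonical metric,
and flag manifolds with a normal metric.

\begin{exmp}[Linear potential on $SO(m)$]
Use the metric $\tr\xi^\top\xi$ and let $\phi(X)=\tr A^\top X$.
Write $X^\top A=S+v$ with $S$ symmetric and $v$ skew.
In the left trivialization the gradient is $v$ and the Hessian is
$-\tr\xi^\top S\xi$. Suppose that the operator norm $a$ of $A$ is less than
$\pi/4$. Then $v\in\Omega_X$, and (\ref{eq:sym}) below gives
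$H_X(v)+\Hess_X\phi\succeq(a\cot a-a)I\succ0$.
Hence all such $A$ are admissible parameters.
\end{exmp}

\section{Proofs}\label{sec:proof}

\subsection{Proof of Lemma~\ref{lem:convex}}

The next lemma is essentially contained in \cite{KM,LTV}. We include a proof
that covers the cut locus.

\begin{lem}[Sliding mountain]\label{lem:slide}
A complete manifold $M$ is NNCC if and only if, for all $x$ and $z$, the set
$\bar\Omega_x$ is convex and
\[
 \Psi_z(v)=|v|^2/2-c(z,\exp_xv)
\]
is convex on it. The base of a Riemannian submersion with complete NNCC total
space is NNCC.
\end{lem}

\begin{proof}
Suppose that all $\Psi_z$ are convex, and let $v_t=(1-t)v_0+tv_1$ in $\Omega_x$.
The function $(1-t)\Psi_z(v_0)+t\Psi_z(v_1)-\Psi_z(v_t)$ of $z$ is non-negative
and vanishes at $z=x$. Its Hessian there is non-negative, which says that $H_x$
is concave.

Conversely, let $M$ be NNCC, $v\in\Omega_x$, $y_t=\exp_x(v+tw)$ and $y=y_0$.
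First assume that $z$ is not in the cut locus of $y$.
Let $p_s$ be the segment in $\Omega_y$ from $\exp_y^{-1}x$ to $\exp_y^{-1}z$,
and put $x_s=\exp_yp_s$. The function
\[
 h(s)=\partial_t^2c(x_s,y_t)\big|_{t=0}
 =H_y(p_s)(\dot y,\dot y)-\langle p_s,\nabla_t\dot y\rangle
\]
is concave. We have $h(0)=|w|^2$, and $h'(0)=0$ because
$\nabla_xc(x,y_t)=-v-tw$ is affine in $t$.
Hence $h(1)\le|w|^2$, that is, $\partial_w^2\Psi_z(v)\ge0$.

For general $z$, let $z'$ lie at fraction $\theta\in(0,1)$ of a minimizing
geodesic from $z$ to $y$. Then
$c(z,\cdot)\le c(z,z')/\theta+c(z',\cdot)/(1-\theta)$, with equality at $y$.
So $t\mapsto\Psi_z(v+tw)$ is touched from below at $0$ by a smooth function with
second derivative at least $-\theta|w|^2/(1-\theta)$.
As $\theta$ is arbitrary, $\Psi_z$ is convex on $\Omega_x$, and by continuity on
$\bar\Omega_x$.

For a submersion, fix $\tilde x$ over $x$ and let $D$ be the convex set of
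$v\in T_xM$ whose horizontal lift $\tilde v$ lies in $\bar\Omega_{\tilde x}$.
On $D$, the function $\Psi_z(v)=\sup_{\tilde z}\Psi_{\tilde z}(\tilde v)$ is
convex, where $\tilde z$ runs over the fibre of $z$.
Also $\bar\Omega_x=\{v\in D\mid\Psi_x(v)\le0\}$ is convex.
\end{proof}

To prove Lemma~\ref{lem:convex}, fix $x$. There are $v_0,v_1\in\bar\Omega_x$ with
$\phi_i(z)-\phi_i(x)\ge\Psi_z(v_i)$ for all $z$.
Then $\phi_t(z)-\phi_t(x)\ge\Psi_z(v_t)$ for all $z$.
Thus $x$ minimizes $\phi_t+c(\cdot,\exp_xv_t)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The sufficiency part of the following criterion follows the argument of
\cite{Sei}.

\begin{lem}[Criterion]\label{lem:crit}
Let $M$ be NNCC and $n<N\le\infty$. Then $(M,\mu)$ satisfies $\JI(N)$ if and
only if $(\sigma_x^\mu)^{1/(N-n)}$ is concave on $\Omega_x$ for every $x$.
For $N=\infty$ the power is again read as the logarithm.
\end{lem}

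\begin{proof}
The function $\det^{1/n}$ is increasing and concave on non-negative matrices.
Hence $\det^{1/n}(H_x(\nabla\phi_t)+\Hess_x\phi_t)$ is concave in $t$.
Sufficiency follows from (\ref{eq:J}), since $a^{1-n/N}b^{n/N}$ is increasing
and concave in $(a,b)$. For $N=\infty$, take logarithms.

For necessity, we first show that every pair $(v,A)$ with $v\in\Omega_x$ and
$H_x(v)+A\succ0$ is the gradient and Hessian at $x$ of a $c$-convex function.
Take a smooth $\chi$ with this gradient and Hessian.
After adding a large multiple of a non-negative function that vanishes only at
$x$, and there to fourth order, $x$ is the only minimizer of
$\chi+c(\cdot,\exp_xv)$.
For $x'$ near $x$, the function $\chi+c(\cdot,G_\chi(x'))$ is strictly convex on
a fixed small ball that contains its minimizers, and $x'$ is a critical point.
So $x'$ is the minimizer. Hence the $c$-convex function $(\chi^c)^c$ equals
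$\chi$ near $x$.

Now let $v_0,v_1\in\Omega_x$. Put $a_i=\sigma_x^\mu(v_i)^{1/(N-n)}$, or $a_i=1$
if $N=\infty$, and put $a_t=(1-t)a_0+ta_1$.
Choose $\phi_i$ with gradient $v_i$ and Hessian $\lambda a_iI$ at $x$.
As $\lambda\to\infty$ we have
$\lambda^{-n}J^\mu_{\phi_t}(x)\to\sigma^\mu_x(v_t)a_t^n$.
For finite $N$, $\JI(N)$ gives $(\sigma_x^\mu(v_t)a_t^n)^{1/N}\ge a_t$, that is,
$\sigma_x^\mu(v_t)^{1/(N-n)}\ge a_t$.
For $N=\infty$ it gives concavity of $\log\sigma^\mu_x$ directly.
\end{proof}

\paragraph{Part (a).}
The curvature operator $\cR$ of $M$ is parallel and non-negative.
The Jacobi operator $R_v=R(\cdot,v)v$ is therefore constant along geodesics in a
parallel frame. It equals $L_v^*L_v$, where $L_vX=\cR^{1/2}(X\wedge v)$ is linear
in $v$. Solving the Jacobi equation gives
\begin{equation}\label{eq:sym}
 H_x(v)=\sqrt{R_v}\cot\sqrt{R_v},\qquad
 \sigma_x(v)=\det\frac{\sin\sqrt{R_v}}{\sqrt{R_v}} .
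\end{equation}
The universal cover of $M$ is the product of a Euclidean space and a simply
connected compact symmetric space. On the latter, each cut point is a first
conjugate point \cite{Cr}. So the injectivity domain of the cover is the convex
set $\{v\mid\|L_v\|<\pi\}$. On this set the index lemma gives
\[
 H_x(v)(\xi,\xi)=\min_{X(0)=\xi,\ X(1)=0}\int_0^1\bigl(|X'|^2-|L_vX|^2\bigr)dt .
\]
This is a minimum of concave functions of $v$. Hence the cover is NNCC, and so
is $M$ by Lemma~\ref{lem:slide}.

Put $m=n-\rho$. If $m=0$, then $\sigma_x\equiv1$ and $\JI(n)$ follows from the
first lines of the proof of Lemma~\ref{lem:crit}. Let $m>0$.
Every $v$ is tangent to a flat of dimension $\rho$, so $L_v$ has at most $m$
non-zero singular values $\theta_1(v)\ge\dots\ge\theta_m(v)$.
For $\ell(r)=\log(\sin r/r)$ we have
\[
 \frac{\ell'(r)^2}{-\ell''(r)}=\frac{(\sin r-r\cos r)^2}{r^2-\sin^2r}.
\]
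Thus $(\sin r/r)^{1/\lambda}$, $\lambda>0$, is concave on $[0,\pi)$ if and only
if $\lambda\ge\kappa$. Consequently
$\prod_{j\le m}(\sin\theta_j/\theta_j)^{1/(\kappa m)}$ is a symmetric concave
function on $[0,\pi)^m$, decreasing in each variable. Such a function reverses
weak majorization. By Ky Fan's inequalities, $\theta(v_t)$ is weakly majorized
by $(1-t)\theta(v_0)+t\theta(v_1)$.
Hence $\sigma_x^{1/(\kappa m)}$ is concave, and Lemma~\ref{lem:crit} gives
$\JI(n+\kappa m)$.

On a product of spheres there is a ray along which all $\theta_j$ equal a common
value $r$, which runs through $[0,\pi)$. On this ray
$\sigma_x=(\sin r/r)^m$, so Lemma~\ref{lem:crit} excludes every smaller $N$.

\paragraph{Part (c).}
By Lemma~\ref{lem:slide}, $M$ is NNCC. The measure $\mu=P_*\vol$ has density
$\vol(P^{-1}(x))$. Minimizing geodesics lift horizontally to minimizing
geodesics, and $P$ does not increase distances. Hence $\phi\circ P$ is
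$c$-convex if $\phi$ is, and regular points lift to regular points.

For smooth $\phi$, the map $G_{\phi\circ P}$ is $K$-equivariant and covers
$G_\phi$. Its restriction to an orbit has constant Jacobian, equal to the ratio
of the volumes of the two orbits. Therefore
\begin{equation}\label{eq:lift}
 |J^{\vol}_{\phi\circ P}(\tilde x)|=|J^\mu_\phi(P\tilde x)| .
\end{equation}
Both sides depend only on the gradient and Hessian of $\phi$, so
(\ref{eq:lift}) holds at every regular point. This proves (c).

\paragraph{Part (b).}
The group $G$ is a symmetric space, so $G/K$ is NNCC.
Write $\mathfrak g=\mathfrak k\oplus\mathfrak m$ and identify $\mathfrak m$ with
the tangent space at the base point $o$.
Let $\sigma^G$ and $H^G$ refer to the identity of $G$.
Fix $v\in\Omega_o$ and apply (\ref{eq:lift}) to a function with gradient $v$ and
Hessian $\lambda I$ at $o$. The fibres have equal volume and $K$ is totally
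geodesic. So the Hessian of the lift is a fixed form vanishing on
$\mathfrak k\times\mathfrak k$, plus $\lambda$ times the projection onto
$\mathfrak m$. Comparing coefficients of $\lambda^n$, we obtain
\begin{equation}\label{eq:hom}
 \sigma_o(v)=\sigma^G(v)\det\bigl(H^G(v)|_{\mathfrak k}\bigr).
\end{equation}
Here $H^G(v)|_{\mathfrak k}\succeq0$, because the identity is a point of $K$
nearest to $\exp v$. By (\ref{eq:hom}) this form is positive definite.

For integers $k\ne0$ put $B_k=i\,\mathrm{ad}_v/(2\pi k)$, a Hermitian operator
on $\mathfrak g_{\mathbb C}$ of norm less than one.
On $G$ we have $R_v=-\mathrm{ad}_v^2/4$.
By (\ref{eq:sym}) and Euler's expansions of $\sin$ and $\cot$,
\[
 \sigma^G=\lim_{L\to\infty}\prod_{0<|k|\le L}\det(I-B_k),\qquad
 H^G=I-\sum_{k\ne0}B_k(I-B_k)^{-1}B_k .
\]
Let $S_v$ be the Hermitian operator on
$\mathfrak k_{\mathbb C}\oplus\bigoplus_{0<|k|\le L}\mathfrak g_{\mathbb C}$
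whose $(k,k)$ block is $B_k$, whose $(k,0)$ block is
$B_k|_{\mathfrak k_{\mathbb C}}$, whose $(0,k)$ block is the adjoint of this,
and whose other blocks vanish. It is traceless and linear in $v$.
Taking the Schur complement, we see that $I-S_v\succ0$ on $\Omega_o$.
We also see that $\ell_L=\log\det(I-S_v)$ converges to $\log\sigma_o$, locally
uniformly with all derivatives.

Put $T=(I-S_v)^{-1/2}S_w(I-S_v)^{-1/2}$. Then $\partial_w\ell_L=-\tr T$ and
$\partial_w^2\ell_L=-\tr T^2$.
Since $\tr(I-S_v)T=\tr S_w=0$, the Cauchy--Schwarz inequality gives
\[
 (\partial_w\ell_L)^2=(\tr S_vT)^2\le(\tr S_v^2)(-\partial_w^2\ell_L).
\]
The number $\tr S_v^2$ is minus the Hessian of $\ell_L$ at $0$ in the direction
$v$, so it converges to $\Ric(v,v)/3$.
Geodesics of $G/K$ are orbits of one-parameter groups, so the Ricci curvature is
constant along them. Myers' argument then gives $\Ric(v,v)\le\pi^2(n-1)$ for
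$v\in\Omega_o$. Hence $\sigma_o^{3/(\pi^2(n-1))}$ is concave, and
Lemma~\ref{lem:crit} applies. \qed

\subsection{Proof of Theorem~\ref{thm:counter}(a)}

We use a Cheeger deformation \cite{Ch}.
Let $\tilde M=S^n\times S^1$, where the circle has radius $1/\lambda$.
The circle group acts freely by rotating both $S^1$ and the first two
coordinates of $p\in S^n$. By Theorem~\ref{thm:main} the quotient $M$ is NNCC.
The slice $S^n\times\{1\}$ identifies $M$ with $S^n$.
The measure $P_*\vol$ is a multiple of the round volume, and its density with
respect to the volume of $M$ is the orbit length
$2\pi(\lambda^{-2}+p_1^2+p_2^2)^{1/2}$.

The orbit over $x=(0,\dots,0,1)$ is $\{x\}\times S^1$, so $\exp_x$ and
$\Omega_x$ are those of the round sphere. It follows that
\[
 \sigma_x(re_1)=\Bigl(\frac{\sin r}{r}\Bigr)^{n-1}(1+\lambda^2\sin^2r)^{-1/2}.
\]
As $\lambda\to\infty$, $\log\sigma_x(te_1/\lambda)$ converges to
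$-\frac12\log(1+t^2)$, which is not concave.
By Lemma~\ref{lem:crit}, $\JI(\infty)$ fails for large $\lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:counter}(b)}

We perturb the round metric at high frequency. The perturbation makes
$\log\sigma_x$ convex in the direction of a closed geodesic at most of its
points, for suitable choices of $x$. No weight can cancel this convexity all the
way around the geodesic.

We begin with two lemmas. We regard the curvature tensor $R$ as a quadratic form
on bivectors. Given $v,w,\xi\in T_xM$ with $|w|=1$ and $r=|v|\le2$, we identify
the tangent spaces along $\gamma(t)=\exp_x(tv)$ by parallel transport.
Superscripts $\parallel$ and $\perp$ denote components relative to $v$. Put
\begin{gather*}
 u=\frac{1-r\cot r}{r^2},\qquad
 \varphi(t)=\frac{\sin r(1-t)}{\sin r},\qquad
 \eta(t)=tw^\parallel+\frac{\sin rt}{r}w^\perp,\\
 \beta=\xi\wedge v,\qquad \tilde w=w+\frac{\partial_wu}{u}v,\qquad
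 Q=\frac23|\tilde w\wedge\xi|^2+\frac2{45}|\beta|^2 .
\end{gather*}

\begin{lem}[Perturbation]\label{lem:pert}
Let $g_\ep$ be metrics on $\RP^n$ that are bounded in $C^4$ and converge in
$C^3$ to the round metric as $\ep\to0$.
Then $\Omega_x$ is convex for all $x$ when $\ep$ is small.
Moreover, uniformly in $x$, $v\in\Omega_x$, $w$ and $\xi$,
\begin{equation}\label{eq:A}
 -\partial_w^2H_x(v)(\xi,\xi)\ge(1-o(1))Q
 +\int_0^1\varphi^2\,(\nabla^2_{\eta\eta}R)(\beta,\beta)\,dt,
\end{equation}
and, if $w\perp v$,
\begin{equation}\label{eq:B}
 \partial_w^2\log\sigma_x(v)=-(n-1)u
 -\int_0^1\frac{\sin rt}{r}\,\varphi\,(\nabla^2_{\eta\eta}\Ric)(v,v)\,dt+o(1).
\end{equation}
\end{lem}

\begin{proof}
Lift the metric to $S^n$, where the injectivity radius tends to $\pi$ by
Klingenberg's estimate. Let $x'$ be the antipode of $x$.
The set $\bar\Omega_x$ of $\RP^n$ is $\{|v|\le2\mid|v|-d(x',\exp_xv)\le0\}$.
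The defining function converges to $2|v|-\pi$ uniformly, and in $C^2$ on
$1\le|v|\le2$. So $\bar\Omega_x$ is bounded by a hypersurface that is
$C^2$-close to the sphere of radius $\pi/2$. In particular it is convex.

Let $\cR(v)$ be the curvature tensor at $\exp_xv$, transported to $x$ along the
radial geodesic. Let $\cR_0$ be the inner product on bivectors, which is
parallel. The tensor $R-\cR_0$ is $o(1)$ in $C^1$ and bounded in $C^2$.
The exponential map and radial transport are bounded in $C^2$, and the Jacobi
field $d_{tv}\exp_x(tw)$ equals $\eta(t)+o(1)$. Therefore
\begin{equation}\label{eq:E}
 \cR(tv)=\cR_0+o(1),\quad \partial_w[\cR(tv)]=o(1),\quad
 \partial_w^2[\cR(tv)]=\nabla^2_{\eta\eta}R+o(1).
\end{equation}

For a bivector $b$ define
\[
 U(b,b)=\max_{Z(0)=Z(1)=0}\int_0^1\bigl(\cR(tv)(\omega,\omega)-|Z'|^2\bigr)dt,
 \qquad\omega=(1-t)b+Z\wedge v .
\]
The index lemma gives $|\xi|^2-H_x(v)(\xi,\xi)=U(\beta,\beta)$.
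Since $r\le2<\pi$, the functional is uniformly concave in $Z$.
So the quadratic form $U$ is a smooth function of $v$ and of the path
$t\mapsto\cR(tv)$, near the constant path $\cR_0$.
Its derivative with respect to the path, in a direction $\dot\cR$, is
$\int\dot\cR(\omega,\omega)dt$ evaluated at the maximizer.
For the constant path and $b=\beta$, the maximizer has $\omega=\varphi\beta$ and
the maximum is $u|\beta|^2$. By (\ref{eq:E}) and the chain rule,
\[
 -\partial_w^2H_x(v)(\xi,\xi)=\partial_w^2\bigl(u|\xi\wedge v|^2\bigr)
 +\int_0^1\varphi^2(\nabla^2_{\eta\eta}R)(\beta,\beta)dt
 +o(1)\bigl(|\beta|^2+|\xi\wedge w|^2\bigr).
\]
The error term is $o(1)Q$. Completing the square,
\[
 \partial_w^2\bigl(u|\xi\wedge v|^2\bigr)=2u|\tilde w\wedge\xi|^2
 +\Bigl(\partial_w^2u-\frac{2(\partial_wu)^2}{u}\Bigr)|\beta|^2 .
\]
Write $u=\sum_{k\ge1}u_k$ with $u_k=2/(k^2\pi^2-|v|^2)$. Then $u\ge1/3$ and
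$\partial_w^2u_k=2(\partial_wu_k)^2/u_k+u_k^2$.
By the Cauchy--Schwarz inequality, the coefficient of $|\beta|^2$ is at least
$\sum u_k^2\ge\sum4/(k\pi)^4=2/45$. This proves (\ref{eq:A}).

Likewise, $\log\sigma_x(v)$ is a smooth function of $v$ and the path.
At the constant path it equals $(n-1)\log(\sin r/r)$, whose second derivative in
a unit direction $w\perp v$ is $-(n-1)u$.
By variation of constants in the Jacobi equation, its derivative with respect to
the path is
\[
 -\int_0^1\frac{\sin rt}{r}\,\varphi\sum_i\dot\cR(e_i\wedge v,e_i\wedge v)\,dt,
\]
where $e_i$ is an orthonormal basis. Now (\ref{eq:B}) follows from (\ref{eq:E}).
\end{proof}

\begin{lem}[Profile]\label{lem:prof}
Let $k$ be smooth and $1$-periodic with $k''\ge-1$, and let $\delta>0$.
There is a smooth function $F(s,z)$, $1$-periodic in $s$ and even in $z$, with
bounded third and fourth derivatives, such that $F(s,0)=0$, $F_{zz}(s,0)=k(s)$
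and
\[
 D^4F(X,X,Y,Y)\ge-(X_sY_z-X_zY_s)^2-\delta|X|^2|Y|^2\qquad(X,Y\in\R^2).
\]
\end{lem}

\begin{proof}
For any $\delta'>0$ there is an even $b\in C_c^\infty(\R)$ with
\[
 b(0)=0,\quad b''(0)=1,\quad-\delta'\le b''\le1,\quad|b|,|b'|\le\delta'.
\]
Indeed, take for $b''$ a narrow even bump of height one at $0$. Correct it by
small multiples of two fixed even bumps supported away from $0$, so that
$\int_0^\infty b''=\int_0^\infty zb''=0$. Then integrate twice.

Let $F=k(s)b(z)+\Phi(z)$, where $\Phi$ is even and vanishes to fourth order at
$0$. Then $D^4F(X,X,Y,Y)$ equals
\begin{align*}
 &k''b''(X_sY_z-X_zY_s)^2
 +k^{(4)}b\,X_s^2Y_s^2+2k'''b'X_sY_s(X_sY_z+X_zY_s)\\
 &\quad+X_zY_z\bigl\{6k''b''X_sY_s+2k'b'''(X_sY_z+X_zY_s)+kb^{(4)}X_zY_z\bigr\}
 +\Phi^{(4)}X_z^2Y_z^2 .
\end{align*}
For small $\delta'$ we have $k''b''\ge-1$, and the next two terms sum to at
least $-\delta|X|^2|Y|^2/2$.
The expression in braces is bounded by $C'|X||Y|$ and vanishes off the support
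of $b$. Choose $\Phi^{(4)}\ge0$ with compact support and at least
$C'^2/(2\delta)$ on the support of $b$. Then the second line is also at least
$-\delta|X|^2|Y|^2/2$.
\end{proof}

\paragraph{Step 1: the metric.}
Put $q=21/4$ and
\[
 A(r)=-(n-1)u+(n-2)q\int_0^1\frac{\sin^3(rt)\sin r(1-t)}{r\sin r}\,dt .
\]
For $n\ge6$,
\[
 A(\pi/2)=\frac4{\pi^2}\Bigl(\frac{(n-2)q}{4}-(n-1)\Bigr)
 =\frac{5n-26}{4\pi^2}>0 .
\]
Fix $r_1<\pi/2$ with $\alpha:=A(r_1)/2>0$.
Fix a smooth $1$-periodic $k$ with $k''\ge-1$, such that $k''=-1$ on a fraction
$p$ of the period, where $p\alpha>(1-p)n$.

Use spherical coordinates $s\in\R/2\pi\mathbb Z$ and
$\tau,z_1,\dots,z_{n-2}\in(-\pi/2,\pi/2)$ on $S^n$, so that the round metric is
\[
 g_0=dz_{n-2}^2+\cos^2z_{n-2}\Bigl(\cdots
 \bigl(dz_1^2+\cos^2z_1(d\tau^2+\cos^2\tau\,ds^2)\bigr)\cdots\Bigr).
\]
The antipodal map is $(s,\tau,z)\mapsto(s+\pi,-\tau,-z)$.
Fix a compactly supported cut-off $\zeta(\tau,z)\in[0,1]$, even in each
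variable and equal to one near $\{|\tau|\le r_1,\ z=0\}$.
Let $F$ be given by Lemma~\ref{lem:prof}, with $\delta$ to be chosen.
For $\pi/\ep\in\mathbb N$ define
\[
 g_\ep=g_0-2af\,d\tau^2,\qquad
 f=\ep^4\sum_{j=1}^{n-2}F\Bigl(\frac s\ep,\frac{z_j}\ep\Bigr),\qquad
 a=\frac{q\,\zeta}{|ds|^2|d\tau|^2|dz_1|^2},
\]
where the norms of the differentials are taken in $g_0$.
These metrics descend to $\RP^n$. The function $f$ is $O(\ep)$ in $C^3$ and
bounded in $C^4$ on the support of $a$, so Lemma~\ref{lem:pert} applies.
Below, $C$ depends only on $n$ and $\zeta$, and $o(1)$ refers to $\ep\to0$ with
all other choices fixed.

Let $\nu=\nabla\tau/|\nabla\tau|$, and let a bar denote orthogonal projection
onto $\nu^\perp$. Define a symmetric $4$-tensor by $T=a|d\tau|^2D^4f$, where $D$
is differentiation in the coordinates. It is zero off the support of $a$.
The second-order part of $R(\xi\wedge v,\xi\wedge v)$ in coordinates is
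$-\frac12(\partial_\xi^2g_{vv}+\partial_v^2g_{\xi\xi}
-2\partial_\xi\partial_vg_{\xi v})$.
Since $\nabla^2R=0$ for $g_0$ and $g_\ep\to g_0$ in $C^3$, we obtain
\begin{equation}\label{eq:T}
 (\nabla^2_{XX}R)(\beta,\beta)=T(X,X,Y,Y)+o(1)|X|^2|\beta|^2,\qquad
 Y=\langle v,\nu\rangle\xi-\langle\xi,\nu\rangle v .
\end{equation}
Note that $|Y|\le|\beta|$.
The coordinates are orthogonal and $|dz_j|\le|dz_1|$.
So Lemma~\ref{lem:prof} gives, for all vectors $X$ and $X'$,
\begin{equation}\label{eq:Tlow}
 T(X,X,X',X')\ge-q|\bar X\wedge\bar X'|^2-C\delta|X|^2|X'|^2 .
\end{equation}

\paragraph{Step 2: the metric is NNCC.}
By (\ref{eq:A}) and (\ref{eq:T}), it suffices to bound
$E=\int_0^1\varphi^2\,T(\eta,\eta,Y,Y)\,dt$ from below.
We may assume $\beta\neq0$. Let $r_*>0$ be small.

Suppose first that $r\le r_*$. At a point of $\gamma$ in the support of $a$,
choose an orthonormal basis $e_1,e_2$ of the plane spanned by $\xi$ and $v$,
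with $e_2\perp\nu$. Put $\lambda=|\langle e_1,\nu\rangle|$. Then
$Y=\pm\lambda|\beta|e_2$ and $|\bar e_1|=(1-\lambda^2)^{1/2}$.
Let $w'$ be the component of $w$ orthogonal to this plane. It is also the
corresponding component of $\tilde w$, so
$|\beta||w'|\le r|\tilde w\wedge\xi|$. Since $|\eta|\le t$,
\[
 |\bar\eta\wedge\bar Y|\le t\lambda|\beta|\bigl((1-\lambda^2)^{1/2}+|w'|\bigr)
 \le t\Bigl(\frac12|\beta|+r|\tilde w\wedge\xi|\Bigr).
\]
We have $\int t^2\varphi^2dt=1/30+O(r^2)$ and
$\frac q{120}=\frac{3q}{16}\cdot\frac2{45}$. So (\ref{eq:Tlow}) gives
\[
 E\ge-\Bigl(\frac{3q}{16}+Cr_*+C\delta\Bigr)Q .
\]

Now suppose that $r\ge r_*$. Write
$Y=\langle v,\nu\rangle\xi^\perp-\langle\xi^\perp,\nu\rangle v$, split $\eta$ in
the same way, and expand $E$.
The $3$-tensor $T'=a|d\tau|^2D^3f$ is $o(1)$, and $T=\nabla T'+o(1)$.
So every term in which $v=\dot\gamma$ occupies a slot of $T$ can be integrated
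by parts along $\gamma$. Each such term is quadratic in $\xi^\perp$, and it
contributes $o(1)|\xi^\perp|^2=o(1)Q$. The remaining term is
\[
 \int_0^1\varphi^2\,\frac{\sin^2rt}{r^2}\langle v,\nu\rangle^2\,
 T(w^\perp,w^\perp,\xi^\perp,\xi^\perp)\,dt
 \ \ge\ -q\,m(r)\,|w^\perp\wedge\xi^\perp|^2-C\delta|\beta|^2,
\]
where
\[
 m(r)=\int_0^1\varphi^2\sin^2rt\,dt
 =\int_0^1\frac{dt}{(\cot rt+\cot r(1-t))^2}.
\]
The function $m$ is increasing, $m(\pi/2)=1/8$, and $r\le\pi/2+o(1)$ on
$\Omega_x$. Also $|w^\perp\wedge\xi^\perp|\le|\tilde w\wedge\xi|$ and
$\frac q8=\frac{3q}{16}\cdot\frac23$. Hence
\[
 E\ge-\Bigl(\frac{3q}{16}+C\delta+o(1)\Bigr)Q .
\]

Since $3q/16=63/64<1$, we can choose $r_*$ and $\delta$, and then $\ep$, so
small that the right side of (\ref{eq:A}) is non-negative in both cases.
Thus $g_\ep$ is NNCC.

\paragraph{Step 3: no reference measure works.}
The surface $\Sigma=\{z=0\}$ is totally geodesic, being fixed by the isometry
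$z\mapsto-z$. It is round, because $f=0$ on it.
For $y=(s,\tau)\in\Sigma$ with $|\tau|$ small, put $x_\pm=(s,\tau\pm r_1)$ and
$x_0=y$. For $i\in\{+,-,0\}$ let $v_i=\exp_{x_i}^{-1}y\in\Omega_{x_i}$, and
define $w_i$ by $d_{v_i}\exp_{x_i}(w_i)=\partial_s$.

The curve $h\mapsto\exp_{x_i}(v_i+hw_i)$ lies in $\Sigma$.
By the symmetries of the round surface, its coordinate acceleration at $h=0$ is
$\lambda_i(\tau)\partial_\tau$, where $\lambda_i$ is continuous and
\begin{equation}\label{eq:acc}
 \lambda_0(0)=0,\qquad\lambda_+(0)+\lambda_-(0)=0 .
\end{equation}
Put $B_i(s,\tau)=\partial_{w_i}^2\log\sigma_{x_i}(v_i)$, a continuous function.

Let $w$ be the unit vector in the direction $\partial_s$, which is parallel
along the meridians of $\Sigma$. On $\Sigma\cap\{|\tau|\le r_1\}$ we have
\[
 T(w,w,w,w)=0,\qquad T(w,w,\partial_{z_j},\partial_{z_j})=q\,k''(s/\ep).
\]
Along a meridian $v$ is a multiple of $\nu$. Taking the trace of (\ref{eq:T})
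gives
\[
 (\nabla^2_{ww}\Ric)(v,v)=(n-2)q\,r^2k''(s/\ep)+o(1).
\]
If $k''(s/\ep)=-1$, then (\ref{eq:B}) yields
$B_\pm(s,0)=|w_\pm|^2(A(r_1)+o(1))$, where $|w_\pm|=r_1/\sin r_1\ge1$.
Also $B_0=-\Ric(\partial_s,\partial_s)/3$. We now fix $\ep$ so small that
\begin{equation}\label{eq:Bs}
 B_\pm(s,0)\ge\alpha\ \text{ whenever }k''(s/\ep)=-1,\qquad
 B_0(s,0)\ge-n\ \text{ for all }s .
\end{equation}

Suppose that $\mu=e^V\vol$ satisfies $\JI(\infty)$.
By Lemma~\ref{lem:crit}, $V\circ\exp_x+\log\sigma_x$ is concave on $\Omega_x$
for all $x$. Hence $V|_\Sigma$ is locally semiconcave and Lipschitz. By
Alexandrov's theorem it has a second-order expansion almost everywhere.
At each such point with $|\tau|$ small,
\[
 V_{ss}+\lambda_i(\tau)V_\tau+B_i(s,\tau)\le0\qquad(i=+,-,0).
\]
Where $k''(s/\ep)=-1$, take the mean of the inequalities for $i=\pm$.
Elsewhere use $i=0$. By (\ref{eq:acc}), (\ref{eq:Bs}) and Fubini's theorem, for
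almost every sufficiently small $\tau$,
\[
 \frac1{2\pi}\int_0^{2\pi}V_{ss}(s,\tau)\,ds
 \le-\frac12\bigl(p\alpha-(1-p)n\bigr)<0 .
\]
On the other hand, $V(\cdot,\tau)$ is periodic and semiconcave.
Its distributional second derivative has total mass zero and non-positive
singular part, so the integral above is non-negative.
This contradiction completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:W}}

The argument is standard. The set $W(M)$ is open and contains $0$. It is convex
because $\Omega_x$ is convex and $H_x$ is concave.
For $\phi\in W(M)$, formula (\ref{eq:J}) shows that $G_\phi$ is a local
diffeomorphism, hence a covering map. It is homotopic to the identity, so it is
a diffeomorphism.

Given $y$, let $x$ minimize $\phi+c(\cdot,y)$, and write $y=\exp_xv$ with
$v\in\bar\Omega_x$. Since $-v$ is a supergradient of $c(\cdot,y)$ at $x$, we have
$\nabla\phi(x)=v$. Thus $x=G_\phi^{-1}(y)$.
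Every point of $M$ arises in this way, so $\phi$ is $c$-convex. \qed

\section{Discussion}\label{sec:disc}

Lemma~\ref{lem:crit} identifies the exact condition that must be added to
non-negative cross-curvature: log-concavity of the reference measure in every
exponential chart. Theorem~\ref{thm:counter} shows that this condition is not
automatic. The topology in Theorem~\ref{thm:counter}(b) cannot be improved to
$C^4$. Indeed, if $g_\ep\to g_0$ in $C^4$, then $\log\sigma_x$ converges in $C^2$
to a uniformly concave function, and Lemmas~\ref{lem:crit} and \ref{lem:pert}
give $\JI(\infty)$ for small $\ep$.

Two questions remain open. We do not know whether every compact NNCC manifold of
dimension $2\le n\le5$ satisfies $\JI(\infty)$ for some reference measure.
We also do not know whether the constant $\pi^2/3$ in Theorem~\ref{thm:main}(b)
can be replaced by $\kappa$. The sphere shows that it cannot be replaced by
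anything smaller than $\kappa$.

\end{document}
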